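\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Short Proofs of Sequence Memory Bounds for\\
Multidimensional Inputs in Recurrent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recurrent network can store an input much larger than its own state when that input has low-dimensional structure. Charles, Yin and Rozell quantified this for linear echo state networks with many input streams in two theorems, one for jointly sparse inputs and one for low-rank inputs. We give short, self-contained proofs of both at full strength. The sparse case uses no concentration result beyond Hoeffding's inequality. The low-rank case needs no dual certificate and no golfing scheme: we prove one $L^1$ sampling inequality for polynomials and apply it with two different weights. This second argument also requires fewer nodes, by at least one logarithmic factor, and gives a smaller recovery error.
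\end{abstract}

\section{Introduction}

A recurrent neural network can act on a past input only if some trace of that input survives in its current state. The amount that survives is called the short-term memory (STM) capacity, and it limits what the network can do with sequential data. This capacity can be analyzed rigorously for linear echo state networks \citep[ESNs;][]{jaeger}, in which $M$ nodes are driven by $L$ input streams through fixed random weights:
\begin{equation}\label{eq:dyn}
x[k]=Wx[k-1]+Zs[k]+\widetilde\epsilon[k],\qquad x[0]=0 .
\end{equation}
Here $W\in\RR^{M\times M}$ is the connectivity matrix, $Z\in\RR^{M\times L}$ is the feed-forward matrix, and $\widetilde\epsilon[k]$ is noise. The task is to recover $s[1],\dots,s[N]$ from the single state $x[N]$.

Arbitrary inputs require $M\ge NL$. \citet{cyr} showed that structured inputs require far fewer nodes. Up to logarithmic and coherence factors, $K$ nodes suffice when the streams are jointly $K$-sparse, and $R(N+L)$ nodes suffice when they form a matrix of rank $R$. These are the two main theorems of that paper. The first rests on an entropy-integral estimate imported from compressed sensing, and the second on a long iterative construction of a dual certificate.

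The contribution of this paper is a simpler proof of each theorem. For low-rank inputs the route is different from the original one. We bound the recovery error directly, by measuring it in a weighted $L^1$ norm over frequency. For sparse inputs we keep the classical idea of approximation by random sampling, but arrange it so that the usual machinery around it is not needed. No lemma of \citet{cyr} and no restricted isometry or recovery theorem is used.

\section{Background and Related Work}

\subsection{Short Term Memory in Recurrent Networks}

For unstructured inputs, the memory of a linear network is limited by its number of nodes \citep{jaeger,white}. \citet{ganguli} argued from an annealed model that sparsity lifts this limit, and \citet{cyaprozell} proved it for the exact dynamics with a single stream. Their method, extended to many streams by \citet{cyr}, treats the network state as a vector of compressive measurements of the input history.

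\subsection{Compressed Sensing of Sparse Vectors}

A linear map has the restricted isometry property RIP$(2K,\delta)$ in a basis if it preserves the squared norm of every $2K$-sparse vector up to a factor $1\pm\delta$. For small $\delta$, this makes $\ell_1$ minimization a stable decoder. For sampled Fourier matrices, RIP bounds go back to \citet{candestao} and \citet{rv}. The latter proof combines Maurey's empirical method \citep{pisier}, a volumetric covering bound, Dudley's integral and a self-bounding inequality for the expected distortion. Tail bounds then take a further concentration theorem \citep{rauhut} or a tail form of chaining \citep{dirksen}. The proof of \citet{cyr} follows \citet{rauhut} and adds a truncation argument for the Gaussian weights.

\citet{bourgain} and \citet{haviv} replaced Dudley's integral by explicit level sets. The simpler of the two analyses of \citet{haviv} costs $\delta^{-4}$, and approaching $\delta^{-2}$ takes a doubly indexed decomposition. \citet{bdjr} reach $\delta^{-2}$ by generic chaining. \citet{bik} obtain sharp logarithmic factors for flat transforms by entropic descent and a comparison of two independent samples, with a proved dependence of $\delta^{-5}$. These works aim at fewer logarithms than we need. Our argument shares with them the use of approximations at geometric scales, and its comparison of two samples is the device of \citet{vc}.

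\subsection{Low-rank Recovery via Dual Certificates}

An input matrix $S\in\RR^{L\times N}$ of low rank is decoded from $x=\A(S)+\epsilon$ by nuclear norm minimization,
\begin{equation}\label{eq:nuc}
\widehat S\in\arg\min_{X\in\RR^{L\times N}}\|X\|_*\quad\text{subject to}\quad\|x-\A(X)\|_2\le\|\epsilon\|_2 .
\end{equation}
The guarantee established by \citet{cyr} is
\begin{equation}\label{eq:err}
\|\widehat S-S\|_F\le\left(4\sqrt{\min(N,L)\frac{2NL+M}{M}}+2\right)\|\epsilon\|_2 .
\end{equation}
Like the analyses of blind deconvolution and compressive multiplexing \citep{arr,ar,jks}, their proof uses the golfing scheme of \citet{gross}. It must show that $\A$ is nearly isometric on a tangent space, bound each correction to the certificate in spectral norm, and track the coherence of every iterate.

An alternative is to bound $\A$ from below on the descent directions of the nuclear norm \citep{crpw}. The closest work to ours is by \citet{ks}, who did this for rank-one blind deconvolution with the help of an unweighted mixed $\ell_1(\ell_2)$ norm. Their guarantee is effective for large noise and does not give exact recovery. \citet{kks} cover all noise levels, but again use a certificate built by golfing. \citet{fuchs} single out higher rank and small noise as the cases missing from this approach. Our proof covers both for the network model. The use of symmetrization and contraction to control an empirical $\ell_1$ norm is standard \citep[see, e.g.,][]{pv}. The ingredient we add is the choice of polynomial weights.

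\section{STM for Multi-Input Networks}

We use the network model of \citet{cyr}. The size $M$ is even and $W=UDU^*$, where $U$ is unitary with columns $u_{i+M/2}=\overline{u_i}$. The eigenvalues belonging to $u_i$ and $\overline{u_i}$ are $e^{jw_i}$ and $e^{-jw_i}$, with $w_1,\dots,w_{M/2}$ independent and uniform on $[0,2\pi)$. Independently of these, $Z$ has i.i.d.\ $\mathcal N(0,1/M)$ entries. Throughout, $N\ge3$ and $M\le NL$. The letter $C$ denotes universal constants that may change from line to line, and $\int$ denotes the average over $w\in[0,2\pi)$.

Let $S=[s[N],\dots,s[1]]\in\RR^{L\times N}$. Iterating Equation~\eqref{eq:dyn} gives $x[N]=\A(S)+\epsilon$, where $\epsilon$ is the accumulated noise and $\A(S)=\sum_{k=0}^{N-1}W^kZs[N-k]$. Define
\[
f(w)=(1,e^{jw},\dots,e^{j(N-1)w})^T,\qquad z_i=\sqrt M\,Z^Tu_i .
\]
Then $u_i^*\A(S)=M^{-1/2}z_i^*Sf(w_i)$ for $i\le M/2$, and the remaining coordinates are the conjugates of these. Hence, for every real $S$,
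\begin{equation}\label{eq:model}
\|\A(S)\|_2^2=\frac2M\sum_{i=1}^{M/2}|z_i^*Sf(w_i)|^2 .
\end{equation}
The vectors $\sqrt2\Real u_i$ and $\sqrt2\Imag u_i$, $i\le M/2$, form an orthonormal basis of $\RR^M$. So the $z_i$ are independent standard complex Gaussian vectors in $\CC^L$, with $\E z_iz_i^*=I$, and they are independent of the $w_i$. We also have $\int ff^*=I$, and thus $\int\|Sf\|_2^2=\|S\|_F^2$. Nothing else about the network will be used.

\subsection{Sparse Multiple Inputs}

Let $\Psi$ be an orthonormal basis of the input space, as in the proof of \citet{cyr}. Arrange its elements as matrices $\Psi_1,\dots,\Psi_{NL}\in\RR^{L\times N}$, and write $S_a=\sum_\nu a_\nu\Psi_\nu$. The coherence $\mu_S$ is the least number such that $|\psi f(w)|\le\mu_S\|\psi\|_2$ for every $w$ and every row $\psi$ of every $\Psi_\nu$. Summing over rows gives $\|\Psi_\nu f(w)\|_2\le\mu_S$. The following is Theorem~2 of \citet{cyr}.

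\begin{theorem}\label{thm:sparse}
Let $0<\delta<1$ and $N^{-\log^4N}\le\eta\le1/e$. If
\[
M\ge C\frac{K}{\delta^2}\mu_S^2\log^5(NL)\log(\eta^{-1}),
\]
then, with probability exceeding $1-\eta$, every $2K$-sparse $a\in\RR^{NL}$ satisfies
\[
(1-\delta)\|a\|_2^2\le\|\A(S_a)\|_2^2\le(1+\delta)\|a\|_2^2 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:sparse}. It compares the network with an independent copy. Soft thresholding shows that the two squared norms differ by at most a small multiple of the sum of the norms, and dividing by this sum compares the norms themselves. This cancellation gives the factor $\delta^{-2}$ and the failure probability at once. There is no entropy integral, volumetric bound, self-bounding inequality or concentration theorem for suprema.

\subsection{Low Rank Multiple Inputs}

Now fix an input of rank $R\ge1$ with compact singular value decomposition $S=Q\Sigma V^*$, and define its coherence by
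\[
\mu_L^2=R^{-1}\sup_w\|V^*f(w)\|_2^2 .
\]
The following is Theorem~3 of \citet{cyr}. We display the dependence of the constant on $\beta$, which appears there only in the lemmas.

\begin{theorem}\label{thm:lowrank}
There is a universal constant $c$ such that, if $\beta\ge1$ and
\begin{equation}\label{eq:nodes}
M\ge c\beta R(N+\mu_L^2L)\log^3(LN),
\end{equation}
then, with probability at least $1-(LN)^{-\beta}$, every solution of Equation~\eqref{eq:nuc} satisfies Equation~\eqref{eq:err}, for every noise vector $\epsilon$.
\end{theorem}

The proof is in Appendix~\ref{app:lowrank}. It shows more: with the same probability,
\begin{equation}\label{eq:sharp}
\|\widehat S-S\|_F\le C\sqrt{\frac{\beta RLN}{M}}\,\log(LN)\,\|\epsilon\|_2
\quad\text{if}\quad M\ge C\beta R(N\log N+\mu_L^2L)\log(LN).
\end{equation}

The idea is to view the error $H=\widehat S-S$ as a polynomial $Hf(w)$, which the network samples at random frequencies. The mean absolute value of a sample is proportional to the $L^1$ norm of this polynomial. Because the absolute value is Lipschitz, the fluctuations of such means are controlled by a linear Gaussian process. We use this with two weights. The weight $\|V^*f(w)\|_2$ captures the optimality of $\widehat S$, and the weight $\|Hf(w)\|_2$ turns the $L^1$ norm into the Frobenius norm. By the Fej\'er--Riesz theorem, each weight is the modulus of a polynomial, so weighting merely doubles the degree.

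\section{Conclusions}

Both STM bounds of \citet{cyr} follow from Equation~\eqref{eq:model} by short direct arguments. For sparse inputs we have favored brevity over the number of logarithms, and we do not match the best counts known for bounded systems \citep{bdjr,bik}. For low-rank inputs the shorter proof is also the stronger one. It relies on the Gaussian feed-forward weights, and we make no claim about other weight distributions or about nonlinear networks.

\appendix
\section{Appendix}

\subsection{RIP for Gaussian Feed-forward Vectors}\label{app:sparse}

We prove Theorem~\ref{thm:sparse}. Put $n=NL$, $m=M/2$ and $\mu=\mu_S$, and let $B$ be the $m\times n$ matrix with entries $B_{i\nu}=z_i^*\Psi_\nu f(w_i)$. Its rows are i.i.d., and $\|\A(S_a)\|_2=\|Ba\|_2/\sqrt m$ by Equation~\eqref{eq:model}. Given $w_i$, the entry $(Ba)_i$ is a complex Gaussian of variance $\|S_af(w_i)\|_2^2$. This variance is at most $\mu^2\|a\|_1^2$ and has mean $\|a\|_2^2$. Therefore
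\begin{equation}\label{eq:mom}
\E|(Ba)_i|^2=\|a\|_2^2,\qquad
\E|(Ba)_i|^4\le2\mu^2\|a\|_1^2\|a\|_2^2,\qquad
\PP(|B_{i\nu}|>t)\le e^{-t^2/\mu^2}.
\end{equation}

\subsubsection{Comparison of Two Networks}

Let $B'$ be an independent copy of $B$, and let $\xi_1,\dots,\xi_m$ be independent random signs. With probability at least $1-\eta/8$, no entry of $B$ or $B'$ exceeds $b=\mu\sqrt{\log(16mn/\eta)}$ in modulus. Condition on such a pair, and apply Lemma~\ref{lem:signs} below to $B/b$ and to $B'/b$, each with failure probability $\eta/8$. With probability at least $1-3\eta/8$ overall, every $a\in\RR^n$ then satisfies
\[
\Big|\sum_i\xi_i\big(|(Ba)_i|^2-|(B'a)_i|^2\big)\Big|
\le\rho\,\|a\|_1\big(\|Ba\|_2^2+\|B'a\|_2^2\big)^{1/2},
\]
where $\rho^2=C\mu^2\log(n/\eta)\big(\log^4n+\log\eta^{-1}\big)$. Now exchange the $i$th rows of $B$ and $B'$ whenever $\xi_i=-1$. This preserves the law of $(B,B')$, leaves the right side unchanged, and removes the signs on the left. So, with the same probability, $\big|\|Ba\|_2^2-\|B'a\|_2^2\big|\le\rho\|a\|_1(\|Ba\|_2+\|B'a\|_2)$ for all $a$. Dividing gives
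\begin{equation}\label{eq:two}
\big|\|Ba\|_2-\|B'a\|_2\big|\le\rho\|a\|_1\qquad\text{for all }a\in\RR^n .
\end{equation}

\subsubsection{Tail Bound}

For a fixed $a\ne0$, Equation~\eqref{eq:mom} gives
\[
\E\big(\|B'a\|_2-\sqrt m\|a\|_2\big)^2\le\frac{\operatorname{Var}\big(\|B'a\|_2^2\big)}{m\|a\|_2^2}\le2\mu^2\|a\|_1^2 .
\]
Thus $\|B'a\|_2$ is within $2\mu\|a\|_1$ of $\sqrt m\|a\|_2$ with probability at least $1/2$. Call $B$ bad if some $a$ has $\big|\|Ba\|_2-\sqrt m\|a\|_2\big|>(\rho+2\mu)\|a\|_1$. For each bad $B$, Equation~\eqref{eq:two} fails at that $a$ with probability at least $1/2$ over $B'$. Hence $B$ is bad with probability at most $3\eta/4$.

By hypothesis $1\le\log\eta^{-1}\le\log^5n$, so $(\rho+2\mu)^2\le C\mu^2\log^5(n)\log\eta^{-1}$. A $2K$-sparse $a$ has $\|a\|_1\le\sqrt{2K}\|a\|_2$. If $B$ is not bad, the assumed bound on $M$ therefore gives $\big|\|\A(S_a)\|_2-\|a\|_2\big|\le\frac\delta3\|a\|_2$ for all such $a$. Squaring proves the theorem. \qed

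\subsubsection{Lemma for Theorem~\ref{thm:sparse}}

We use the inequality of \citet{hoeffding}: independent real variables with $|X_i|\le c_i$ satisfy $\PP\big(|\sum_i(X_i-\E X_i)|>s\|c\|_2\big)\le2e^{-s^2/2}$.

\begin{lemma}\label{lem:signs}
Let $B\in\CC^{m\times n}$ be a fixed matrix with entries of modulus at most $1$, where $n\ge\max(m,3)$, and let $0<\eta<1$. With probability at least $1-\eta$ over independent random signs $\xi_i$, every $a\in\RR^n$ satisfies
\[
\Big|\sum_i\xi_i|(Ba)_i|^2\Big|\le C\Big(\log^2n+\sqrt{\log\eta^{-1}}\Big)\|a\|_1\|Ba\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume $\|a\|_1=1$. Put $y=Ba$. Following Maurey, view $y$ as the mean of a random signed column of $B$, column $\nu$ being chosen with probability $|a_\nu|$. Apply Hoeffding's inequality to the $2m$ real coordinates. An average of $k$ independent copies is within $t$ of $y$ in $\ell_\infty$, except with probability at most $4me^{-kt^2/4}$. So for each $r\ge1$ there is an average $v_r$ of $k_r=4^{r+1}\lceil\log5n\rceil$ signed columns with $\|y-v_r\|_\infty\le2^{-r}$. For $r=0$ the same bound holds with $v_0=0$.

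Define, coordinatewise, $g_r=(|v_r|-2^{-r})_+^2$ and $d_r=g_r-g_{r-1}$. Since $|y|-2^{1-r}\le\sqrt{g_r}\le|y|$, we have
\[
0\le|y|^2-g_r\le2^{2-r}|y|,\qquad\text{and hence}\qquad\|d_r\|_2\le2^{3-r}\|y\|_2 .
\]
As $a$ varies, $d_r$ stays in a deterministic set of at most $(2n)^{2k_r}$ vectors. Apply Hoeffding's inequality to each of them, allowing total failure probability $2^{-r}\eta$ for the $r$th set. With probability at least $1-\eta$, for all $a$ and $r$,
\[
|\langle\xi,d_r\rangle|\le\|d_r\|_2\sqrt{2\log\big(2^{r+1}(2n)^{2k_r}/\eta\big)}
\le C\Big(\log n+2^{-r}\sqrt{\log\eta^{-1}}\Big)\|y\|_2 .
\]
Sum this over $r\le J=\lceil\log_2n\rceil$. As $g_0=0$, the $d_r$ add up to $g_J$. The remainder $|y|^2-g_J$ has $\ell_1$ norm at most $2^{2-J}\sqrt m\|y\|_2\le4\|y\|_2$, which completes the proof.
\end{proof}

\subsection{Proof of Low-rank Recovery}\label{app:lowrank}

We prove Equation~\eqref{eq:sharp} and Theorem~\ref{thm:lowrank}. A \emph{polynomial} is a finite sum $h(w)=\sum_{k\ge0}c_ke^{jkw}$ with scalar or vector coefficients, and $\|h\|_{L^r}^r=\int\|h\|_2^r$. For a nonzero matrix $X$ with $N$ columns, the Fej\'er--Riesz theorem (Appendix~\ref{app:tools}) provides a scalar polynomial $q_X$ of degree less than $N$ with
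\[
|q_X(w)|=\|Xf(w)\|_2/\|X\|_F,\qquad\text{so that}\qquad\|q_X\|_{L^2}=1 .
\]
Put $p=q_{V^*}$. Then $\sup|p|=\mu_L$, and in particular $\mu_L\ge1$.

Call $H\in\RR^{L\times N}$ a \emph{descent direction} if $\|S+H\|_*\le\|S\|_*$, and write $H_\perp=(I-QQ^*)H$. We first work with a group of $m$ of the pairs $(z_i,w_i)$, numbered $1,\dots,m$, and set
\[
\|H\|_{(m)}^2=\frac1m\sum_{i=1}^m|z_i^*Hf(w_i)|^2,\qquad
\sigma^2=\frac{N\log N}{m},\qquad
\tau^2=\frac{N+\mu_L^2L}{m}.
\]
The argument uses two lemmas, which are proved at the end of this appendix.

\begin{lemma}\label{lem:cone}
Every descent direction satisfies $\|H_\perp\|_*\le2\sqrt R\,\|pHf\|_{L^1}$.
\end{lemma}

\begin{lemma}\label{lem:L1}
Let $m\ge4N\log N$. With probability at least $35/36$, both of the following hold.
\begin{enumerate}
\item[(i)] Every scalar polynomial $q$ of degree less than $2N$ satisfies $\frac1m\sum_i|q(w_i)|^2\le C\|q\|_{L^2}^2$.
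\item[(ii)] Let $h=Qh_1+h_2+pXf$, where $X\in\CC^{L\times N}$ and $h_1,h_2$ are any polynomials of degree less than $2N$ with values in $\CC^R$ and $\CC^L$. Then
\begin{equation}\label{eq:L1}
\|h\|_{L^1}\le\frac2m\sum_i|z_i^*h(w_i)|
+C\Big(\sigma\sqrt R\,\|h_1\|_{L^1}+\sigma\sqrt L\,\|h_2\|_{L^1}+\tau\|X\|_*\Big).
\end{equation}
\end{enumerate}
\end{lemma}

Suppose that $m\ge C_0R(N\log N+\mu_L^2L)$ for a large constant $C_0$, so that $\sigma\sqrt R$ and $\tau\sqrt R$ are at most $C_0^{-1/2}$. Work on the event of Lemma~\ref{lem:L1}, and let $H\ne0$ be a descent direction. For $q=p$ or $q=q_H$, decompose
\[
h=qHf=Qh_1+qH_\perp f,\qquad h_1=qQ^*Hf .
\]
By Cauchy--Schwarz and (i), the first term on the right of Equation~\eqref{eq:L1} is at most $C\|H\|_{(m)}$. Also $\|h_1\|_{L^1}\le\|h\|_{L^1}$, so the term containing $h_1$ is at most $\frac14\|h\|_{L^1}$.

\emph{First weight.} Take $q=p$, with $h_2=0$ and $X=H_\perp$. By Lemma~\ref{lem:cone}, the term containing $X$ is also at most $\frac14\|h\|_{L^1}$. Hence $\|pHf\|_{L^1}\le C\|H\|_{(m)}$, and Lemma~\ref{lem:cone} gives
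\[
\|H_\perp\|_F\le\|H_\perp\|_*\le C\sqrt R\,\|H\|_{(m)} .
\]

\emph{Second weight.} Take $q=q_H$, with $h_2=qH_\perp f$ and $X=0$. Now $\|h\|_{L^1}=\|H\|_F$, and $\|h_2\|_{L^1}\le\|H_\perp\|_F$ by Cauchy--Schwarz. Hence $\|H\|_F\le C\|H\|_{(m)}+C\sigma\sqrt L\,\|H_\perp\|_F$. Combining the two bounds,
\begin{equation}\label{eq:group}
\|H\|_F^2\le C(1+RL\sigma^2)\,\|H\|_{(m)}^2\qquad\text{for every descent direction }H .
\end{equation}

\emph{Raising the probability.} Form $\kappa=\lceil\beta\log(LN)\rceil$ disjoint groups, each of $m=\lfloor M/(2\kappa)\rfloor$ pairs. Under the condition on $M$ in Equation~\eqref{eq:sharp}, we have $m\ge M/(4\kappa)$, and $m$ is as large as required above. The groups are independent, so the probability that Equation~\eqref{eq:group} fails for at least half of them is at most $2^\kappa36^{-\kappa/2}=3^{-\kappa}\le(LN)^{-\beta}$. Outside this event, average Equation~\eqref{eq:group} over the successful groups. By Equation~\eqref{eq:model} and $M\le LN$, every descent direction satisfies
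\[
\|H\|_F^2\le C(1+RL\sigma^2)\,\frac{M}{\kappa m}\,\|\A(H)\|_2^2
\le C\beta R\log^2(LN)\,\frac{LN}{M}\,\|\A(H)\|_2^2 .
\]
The input $S$ is feasible in Equation~\eqref{eq:nuc}. So $H=\widehat S-S$ is a descent direction with $\|\A(H)\|_2\le2\|\epsilon\|_2$, which proves Equation~\eqref{eq:sharp}.

Finally, assume Equation~\eqref{eq:nodes}. For large $c$ it implies the condition in Equation~\eqref{eq:sharp}. Since $M\le LN$ and $\mu_L\ge1$, it also implies
\[
\min(N,L)\ge\frac{LN}{N+L}\ge c\beta R\log^3(LN).
\]
The error in Equation~\eqref{eq:sharp} is thus at most $Cc^{-1/2}\sqrt{\min(N,L)LN/M}\,\|\epsilon\|_2$. For large $c$ this is below the bound in Equation~\eqref{eq:err}. \qed

\subsubsection{Standard Tools}\label{app:tools}

We use four general results. For matrices, $\|\cdot\|$ is the spectral norm.

\emph{Fej\'er--Riesz theorem} \citep[Section~53]{riesz}. A nonnegative function $\sum_{|k|<N}c_ke^{jkw}$ equals $|q(w)|^2$ for some polynomial $q$ of degree less than $N$.

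\emph{Symmetrization and contraction} \citep[Lemma~6.3 and Theorem~4.12]{lt}. Let $Y_1,\dots,Y_m$ be independent, symmetric, integrable random linear functionals on a finite-dimensional real vector space, and let $\mathcal H$ be a bounded set. Then
\begin{equation}\label{eq:contr}
\E\sup_{h\in\mathcal H}\Big|\sum_i\big(|Y_i(h)|-\E|Y_i(h)|\big)\Big|\le4\,\E\sup_{h\in\mathcal H}\Big|\sum_iY_i(h)\Big| .
\end{equation}

\emph{Matrix Chernoff bound} \citep[Theorem~5.1.1]{tropp}. Independent positive semidefinite $d\times d$ matrices with $\|X_i\|\le b$ satisfy $\E\|\sum_iX_i\|\le(e-1)\|\sum_i\E X_i\|+b\log d$.

\emph{Chevet--Gordon bound} \citep[Proposition~10.1]{hmt}. If $G$ is a standard real Gaussian matrix with $L$ rows and $F$ is a fixed real matrix, then $\E\|GF^*\|\le\sqrt L\,\|F\|+\|F\|_F$. Separating real and imaginary parts gives the complex case with an extra factor $3$.

\subsubsection{Bound on $\|H_\perp\|_*$}

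\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Let $H_0=H_\perp(I-VV^*)$. Choose $E$ with $Q^*E=0$, $EV=0$, $\|E\|\le1$ and $\langle E,H\rangle=\|H_0\|_*$, using the singular vectors of $H_0$. Then $\|QV^*+E\|\le1$, so
\[
\|S\|_*\ge\|S+H\|_*\ge\langle QV^*+E,\,S+H\rangle=\|S\|_*+\tr(Q^*HV)+\|H_0\|_* .
\]
Thus $\|H_0\|_*\le\|HV\|_*$, and $\|H_\perp\|_*\le\|H_0\|_*+\|H_\perp VV^*\|_*\le2\|HV\|_*$. Since $HV=\int(Hf)(V^*f)^*$, we have $\|HV\|_*\le\int\|Hf\|_2\|V^*f\|_2=\sqrt R\,\|pHf\|_{L^1}$.
\end{proof}

\subsubsection{Bound on $\|h\|_{L^1}$}

\begin{proof}[Proof of Lemma~\ref{lem:L1}]
Let $\Lambda$ be the best constant in (i) for the given $w_i$. It is the norm of $\frac1m\sum_i\tilde f(w_i)\tilde f(w_i)^*$, where $\tilde f$ is the analogue of $f$ of length $2N$. The matrix Chernoff bound gives $\E\Lambda\le e-1+2N\log(2N)/m\le3$.

For (ii), we bound the linear functional $\ell(h)=\frac1m\sum_iz_i^*h(w_i)$ on each of the three parts of $h$. Write $\E_z$ for expectation given the $w_i$.

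\emph{The parts $Qh_1$ and $h_2$.} Let $\Delta(w)=\sum_{k=0}^{2N-1}e^{jkw}$ and $\Gamma(w)=\frac1m\sum_iz_i\Delta(w-w_i)$. Then $\ell(h)=\int\Gamma^*h$ for $h$ of degree less than $2N$. Given the $w_i$, each coordinate $\gamma$ of $\Gamma$ or of $Q^*\Gamma$ is a complex Gaussian polynomial, whose variance at any $w$ is
\[
\frac1{m^2}\sum_i|\Delta(w-w_i)|^2\le\frac{2N\Lambda}{m}.
\]
We bound its supremum by moments, as is usual for estimates of Salem--Zygmund type. Let $k=\lceil\log2N\rceil$. The polynomial $\gamma^k$ has at most $2Nk$ coefficients, so $\sup|\gamma|^{2k}\le2Nk\int|\gamma|^{2k}$ by Cauchy--Schwarz and Parseval. By Jensen's inequality,
\[
\E_z\sup|\gamma|^2\le(2Nk\cdot k!)^{1/k}\,\frac{2N\Lambda}{m}\le C\Lambda\sigma^2 .
\]
Summing over coordinates gives $\E\sup\|Q^*\Gamma\|_2^2\le CR\sigma^2$ and $\E\sup\|\Gamma\|_2^2\le CL\sigma^2$.

\emph{The part $pXf$.} Let $G$ have columns $z_i$, and let $F$ have columns $p(w_i)f(w_i)$. Then
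\[
|\ell(pXf)|=\tfrac1m|\tr(G^*XF)|\le\tfrac1m\|GF^*\|\,\|X\|_* .
\]
We have $\|F\|^2\le\mu_L^2m\Lambda$ and $\E\|F\|_F^2=mN$. The Chevet--Gordon bound, applied given the $w_i$, yields $\frac1m\E\|GF^*\|\le C\tau$.

\emph{Contraction.} Let $\mathcal H$ be the set of all $h=Qh_1+h_2+pXf$ for which the bracket in Equation~\eqref{eq:L1} is at most $1$. The preceding estimates give
\[
\E\sup_{h\in\mathcal H}|\ell(h)|\le
\E\left[\frac{\sup\|Q^*\Gamma\|_2}{\sigma\sqrt R}+\frac{\sup\|\Gamma\|_2}{\sigma\sqrt L}+\frac{\|GF^*\|}{m\tau}\right]\le C .
\]
Apply Equation~\eqref{eq:contr} to $Y_i(h)=\Real z_i^*h(w_i)$, for which $\E|Y_i(h)|=\|h\|_{L^1}/\sqrt\pi$. By Markov's inequality, with probability at least $35/36$ we have both $\Lambda\le C$ and
\[
\frac{\|h\|_{L^1}}{\sqrt\pi}\le\frac1m\sum_i|Y_i(h)|+C\qquad\text{for all }h\in\mathcal H .
\]
Since $\sqrt\pi<2$ and $|Y_i(h)|\le|z_i^*h(w_i)|$, Equation~\eqref{eq:L1} follows by homogeneity.
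\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Ahmed et~al.(2014)]{arr}
A.~Ahmed, B.~Recht, and J.~Romberg. Blind deconvolution using convex programming. \emph{IEEE Trans. Inf. Theory}, 60(3), 2014.

\bibitem[Ahmed and Romberg(2015)]{ar}
A.~Ahmed and J.~Romberg. Compressive multiplexing of correlated signals. \emph{IEEE Trans. Inf. Theory}, 61(1), 2015.

\bibitem[Bourgain(2014)]{bourgain}
J.~Bourgain. An improved estimate in the restricted isometry problem. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116. Springer, 2014.

\bibitem[Brugiapaglia et~al.(2020)]{bdjr}
S.~Brugiapaglia, S.~Dirksen, H.~C. Jung, and H.~Rauhut. Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. arXiv:2005.06994, 2020.

\bibitem[Burstein et~al.(2026)]{bik}
W.~Burstein, A.~Iosevich, and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.

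\bibitem[Cand\`es and Tao(2006)]{candestao}
E.~J. Cand\`es and T.~Tao. Near-optimal signal recovery from random projections: Universal encoding strategies? \emph{IEEE Trans. Inf. Theory}, 52(12), 2006.

\bibitem[Chandrasekaran et~al.(2012)]{crpw}
V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.}, 12(6), 2012.

\bibitem[Charles et~al.(2014)]{cyaprozell}
A.~S. Charles, H.~L. Yap, and C.~J. Rozell. Short-term memory capacity in networks via the restricted isometry property. \emph{Neural Computation}, 26(6), 2014.

\bibitem[Charles et~al.(2016)]{cyr}
A.~S. Charles, D.~Yin, and C.~J. Rozell. Distributed sequence memory of multidimensional inputs in recurrent networks. arXiv:1605.08346, 2016.

\bibitem[Dirksen(2015)]{dirksen}
S.~Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.}, 20, 2015.

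\bibitem[Fuchs et~al.(2021)]{fuchs}
T.~Fuchs, D.~Gross, P.~Jung, F.~Krahmer, R.~Kueng, and D.~St\"oger. Proof methods for robust low-rank matrix recovery. arXiv:2106.04382, 2021.

\bibitem[Ganguli and Sompolinsky(2010)]{ganguli}
S.~Ganguli and H.~Sompolinsky. Short-term memory in neuronal networks through dynamical compressed sensing. In \emph{Advances in Neural Information Processing Systems}, 2010.

\bibitem[Gross(2011)]{gross}
D.~Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inf. Theory}, 57(3), 2011.

\bibitem[Halko et~al.(2011)]{hmt}
N.~Halko, P.-G. Martinsson, and J.~A. Tropp. Finding structure with randomness: Probabilistic algorithms for constructing approximate matrix decompositions. \emph{SIAM Review}, 53(2), 2011.

\bibitem[Haviv and Regev(2015)]{haviv}
I.~Haviv and O.~Regev. The restricted isometry property of subsampled Fourier matrices. arXiv:1507.01768, 2015.

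\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem[Jaeger(2001)]{jaeger}
H.~Jaeger. Short term memory in echo state networks. GMD Report 152, 2001.

\bibitem[Jung et~al.(2017)]{jks}
P.~Jung, F.~Krahmer, and D.~St\"oger. Blind demixing and deconvolution at near-optimal rate. arXiv:1704.04178, 2017.

\bibitem[Kostin et~al.(2023)]{kks}
J.~Kostin, F.~Krahmer, and D.~St\"oger. How robust is randomized blind deconvolution via nuclear norm minimization against adversarial noise? arXiv:2303.10030, 2023.

\bibitem[Krahmer and St\"oger(2019)]{ks}
F.~Krahmer and D.~St\"oger. On the convex geometry of blind deconvolution and matrix completion. arXiv:1902.11156, 2019.

\bibitem[Ledoux and Talagrand(1991)]{lt}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

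\bibitem[Pisier(1981)]{pisier}
G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1981.

\bibitem[Plan and Vershynin(2014)]{pv}
Y.~Plan and R.~Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.}, 51(2), 2014.

\bibitem[Rauhut(2010)]{rauhut}
H.~Rauhut. Compressive sensing and structured random matrices. In \emph{Theoretical Foundations and Numerical Methods for Sparse Recovery}. De Gruyter, 2010.

\bibitem[Riesz and Sz.-Nagy(1955)]{riesz}
F.~Riesz and B.~Sz.-Nagy. \emph{Functional Analysis}. Ungar, 1955.

\bibitem[Rudelson and Vershynin(2008)]{rv}
M.~Rudelson and R.~Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.}, 61(8), 2008.

\bibitem[Tropp(2015)]{tropp}
J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8(1--2), 2015.

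\bibitem[Vapnik and Chervonenkis(1971)]{vc}
V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.

\bibitem[White et~al.(2004)]{white}
O.~L. White, D.~D. Lee, and H.~Sompolinsky. Short-term memory in orthogonal neural networks. \emph{Phys. Rev. Lett.}, 92(14), 2004.

\end{thebibliography}
\end{document}
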